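\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cs}{\mathrm{cs}}

\allowdisplaybreaks

\begin{document}

\title{Quasi-infinite divisibility and invertibility of measures}
\author{Claude}
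\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability distribution is quasi-infinitely divisible if its characteristic function is a quotient of two infinitely divisible ones. Lindner, Pan and Sato proved that on the integers this happens exactly when the characteristic function has no zeroes. We show that a distribution on $\mathbb{R}^d$ with at least one atom is quasi-infinitely divisible if and only if it has a convolution inverse among the finite signed measures. Nothing is assumed about the continuous part, and a characteristic function bounded away from zero turns out not to be enough. We then dispense with the atom: an arbitrary distribution with characteristic function $f$ is quasi-infinitely divisible if and only if $f$ has no zeroes, each quotient $f(z+a)f(z-a)/f(z)^2$ is the Fourier transform of an invertible measure, and $\arg f(z)=o(|z|^3)$. The growth condition is sharp. As applications, continuity is characterised in terms of the characteristic triplet, and a question of Lindner, Pan and Sato on moments is answered, positively in the presence of an atom and negatively in general.
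\end{abstract}

\maketitle

\section{Introduction}

If the L\'evy measure in the L\'evy--Khintchine formula is allowed to take both signs, one obtains a class of distributions much larger than the infinitely divisible ones, and it is no longer clear how to recognise its members. This paper gives criteria for membership. The class originates in the theory of decompositions of probability laws, see Cuppens \cite{Cu}. It was studied systematically by Lindner, Pan and Sato \cite{LPS} on the line and by Berger, Kutlu and Lindner \cite{BKL} in higher dimensions.

By a \emph{quasi-L\'evy type measure} we mean a difference $\nu=\nu^+-\nu^-$ of two mutually singular measures on $\R^d\setminus\{0\}$ which integrate $1\wedge|x|^2$. We put $|\nu|=\nu^++\nu^-$.

\begin{defn}
A function $\Psi\colon\R^d\to\C$ is a \emph{quasi-exponent} if
\begin{equation}\label{eq-LK}
\Psi(z)=\ri\la\gamma,z\ra-\frac12\la z,Az\ra+\int\left(\re^{\ri\la z,x\ra}-1-\ri\la z,x\ra\one_{\{|x|\le1\}}\right)\nu(\di x)
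\end{equation}
with $\gamma\in\R^d$, a real symmetric matrix $A$ and a quasi-L\'evy type measure $\nu$. A distribution $\mu$ on $\R^d$ is \emph{quasi-infinitely divisible} if its characteristic function is $\wh\mu=\re^{\Psi}$ for a quasi-exponent $\Psi$. In that case $(A,\nu,\gamma)$ is the \emph{characteristic triplet} and $\nu$ the \emph{quasi-L\'evy measure} of $\mu$.
\end{defn}

The triplet is unique, and $\mu$ is quasi-infinitely divisible precisely when $\mu*\mu_1=\mu_2$ for some infinitely divisible $\mu_1$ and $\mu_2$; see \cite[Rem.~2.4]{LPS} and \cite[Thm.~2.2]{BKL}.

The main theorem of \cite{LPS}, Theorem 8.1 there, says that a distribution on $\Z$ is quasi-infinitely divisible if and only if $\wh\mu$ has no zeroes. By periodicity this means that
\begin{equation}\label{eq-inf}
\inf_z|\wh\mu(z)|>0 .
\end{equation}
Condition \eqref{eq-inf} has since been shown to characterise quasi-infinite divisibility on $\Z^d$ by Berger and Lindner \cite{BL22}, and for all discrete distributions by Alexeev and Khartov \cite{AK1,AK2,Kh22}. On the line, Berger \cite{Be} and Berger and Kutlu \cite{BK} admitted an absolutely continuous part beside a non-zero discrete part. Khartov \cite{KhDom} admitted also a continuous singular part, provided its mass is smaller than the infimum of the modulus of the Fourier transform of the discrete part.

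For general distributions with an atom, a necessary condition and a sufficient condition are known. Khartov \cite{KhNec} proved that \eqref{eq-inf} is necessary when $d=1$, as a step towards a general criterion. Berger and Lindner \cite{BL25} extended a deep theorem of Taylor \cite{Ta} from $\R$ to $\R^d$ and deduced that every distribution with a convolution inverse is quasi-infinitely divisible. For distributions on the line that need not have an atom, Khartov \cite{KhGen} gave criteria which ask for an exact or approximate representation of the second differences of $\log\wh\mu$, or of the corresponding quotients, by one spectral function that has to be found.

We close the gap between \cite{KhNec} and \cite{BL25}, and then pass to arbitrary distributions. Section~\ref{S2} contains two lemmas on differences of exponents. In Section~\ref{S3} we prove that \emph{the quasi-infinitely divisible distributions with an atom are exactly the invertible ones} (Theorem~\ref{thm-atom}). The new implication is the necessity of invertibility; for the sufficiency we obtain a short proof that does not use Taylor's theorem. It follows that continuity can be read off from the triplet, a problem raised in \cite[Sect.~7]{LPS}. The examples in Section~\ref{S4} show that \eqref{eq-inf} is not sufficient, and apply the criterion to densities with jumps. Section~\ref{S5} answers the question on moments at the end of \cite[Sect.~6]{LPS}. In Section~\ref{S6} we give a criterion \emph{for every distribution on $\R^d$} (Theorem~\ref{thm-general}). It again asks only for invertibility in the measure algebra, together with a sharp growth condition, and involves no candidate for the triplet.

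We use the following notation. The Banach algebra of complex Borel measures on $\R^d$, with convolution and the total variation norm $\|\cdot\|$, is denoted by $M$. Unless stated otherwise, \emph{invertible} means invertible in $M$; the inverse of a real measure is real. We write $e_a(x)=\re^{\ri\la a,x\ra}$, $\wh\rho(z)=\int e_z\,\di\rho$ and $B=\{\wh\rho\colon\rho\in M\}$. The measure with density $k$ with respect to $\rho$ is $k\rho$, so that $e_a\rho$ has Fourier transform $\wh\rho(\cdot+a)$. The discrete, absolutely continuous and continuous singular parts of $\rho$ are $\rho_\dis$, $\rho_\ac$ and $\rho_\cs$. For a function $g$ we put $\Delta_ag=g(\cdot+a)-g$. The \emph{distinguished logarithm} of a continuous zero-free function $f$ on $\R^d$ with $f(0)=1$ is the continuous logarithm that vanishes at $0$. A \emph{complex homomorphism} is a non-zero multiplicative linear functional. By Gelfand's theorem, an element of a commutative unital Banach algebra is invertible if and only if no complex homomorphism vanishes at it.

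\section{Differences of exponents and first remarks}\label{S2}

If $\Psi$ is given by \eqref{eq-LK}, then for all $a,b\in\R^d$
\begin{equation}\label{eq-diff}
\Delta_a\Delta_b\Psi(z)=-\la a,Ab\ra+\int e_z\,(e_a-1)(e_b-1)\,\di\nu .
\end{equation}
In particular $\Delta_a\Delta_b\Psi\in B$. This identity is classical for infinitely divisible laws and is the basis of \cite{Kh22,KhGen,KhNec}. We need a converse in which nothing is assumed about the dependence on $a$ and $b$. In view of Section~\ref{S5} we prove it with a weight.

A \emph{weight} is a locally bounded Borel function $h\colon\R^d\to[1,\infty)$ with $h(x+y)\le h(x)h(y)$. The measures $\rho\in M$ with $\|\rho\|_h=\int h\,\di|\rho|<\infty$ form a commutative unital Banach algebra $M_h$. The space $B_h$ of their Fourier transforms is translation invariant and contains the constants. For $\rho\in M_h$, the map $a\mapsto e_a\rho$ is continuous in $\|\cdot\|_h$ by dominated convergence. The choice $h=1$ gives $M$ and $B$.

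\begin{lem}\label{lem-second}
Let $h$ be a weight and let $\Psi\colon\R^d\to\C$ be continuous with $\Psi(0)=0$ and $\Psi(-z)=\overline{\Psi(z)}$. Suppose that $\Delta_a\Delta_b\Psi\in B_h$ for all $a,b\in\R^d$. Then $\Psi$ is a quasi-exponent, and $\int_{|x|>1}h\,\di|\nu|<\infty$.
\end{lem}

\begin{proof}
Let $\omega_{a,b}\in M_h$ have Fourier transform $\Delta_a\Delta_b\Psi$. Then
\[
(e_c-1)^2\,\omega_{a,b}=(e_a-1)(e_b-1)\,\omega_{c,c},\qquad a,b,c\in\R^d,
\]
because both sides have Fourier transform $\Delta_c\Delta_c\Delta_a\Delta_b\Psi$. The open sets $U_c=\{x\colon e_c(x)\ne1\}$ cover $\R^d\setminus\{0\}$. By the case $a=b$, the locally finite complex measures $(e_c-1)^{-2}\omega_{c,c}$ on $U_c$ agree on overlaps. They therefore define a locally finite complex measure $\nu$ on $\R^d\setminus\{0\}$, and
\begin{equation}\label{eq-omega}
\omega_{a,b}=(e_a-1)(e_b-1)\,\nu\quad\text{on }\R^d\setminus\{0\}.
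\end{equation}

Put $N(a)=(\int|e_a-1|^2h\,\di|\nu|)^{1/2}$. This function is even, finite by \eqref{eq-omega}, and lower semicontinuous by Fatou's lemma. It is subadditive, since $|e_{a+b}-1|\le|e_a-1|+|e_b-1|$. By Baire's theorem $N$ is bounded on some ball, and hence, by subadditivity, on the unit ball. There is $\kappa>0$ with $\int_{|a|\le1}|e_a(x)-1|^2\,\di a\ge\kappa(1\wedge|x|^2)$ for all $x$. Integrating $N^2$ over the unit ball thus gives
\[
\int(1\wedge|x|^2)\,h(x)\,|\nu|(\di x)<\infty .
\]

So the integral in \eqref{eq-LK} exists for this $\nu$. Subtract it from $\Psi$ and call the result $P$. Then $P$ is continuous, $P(0)=0$, and by \eqref{eq-omega} the function $\Delta_a\Delta_bP$ is the constant $\omega_{a,b}(\{0\})$. This constant equals $\beta(a,b)=P(a+b)-P(a)-P(b)$, which is continuous and symmetric. Since $\Delta_{a+a'}=\Delta_a+\Delta_{a'}+\Delta_a\Delta_{a'}$ and the third differences of $P$ vanish, $\beta$ is additive in each variable, hence bilinear. Then $P(z)-\frac12\beta(z,z)$ is additive and continuous, hence linear.

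We have shown that \eqref{eq-LK} holds with a complex triplet $(A,\nu,\gamma)$. The function $\overline{\Psi(-z)}$ has the same form with the complex conjugate triplet. As it equals $\Psi(z)$, the average of the two representations is a representation with the real parts of $A$, $\nu$ and $\gamma$.
\end{proof}

A continuous logarithm of an invertible element of $B$ need not belong to $B$, but its differences do.

\begin{lem}\label{lem-first}
Let $h$ be a weight, let $\rho$ be invertible in $M_h$, and let $g$ be a continuous function with $\re^g=\wh\rho$. Then $\Delta_ag\in B_h$ for all $a\in\R^d$.
\end{lem}

\begin{proof}
For small $|a|$ we have $\|(e_a\rho)*\rho^{-1}-\delta_0\|_h<1$. The logarithmic series then gives $\omega\in M_h$ with $\exp(\omega)=(e_a\rho)*\rho^{-1}$. The continuous function $\Delta_ag-\wh\omega$ takes values in $2\pi\ri\Z$ and so is constant. Hence $\Delta_ag\in B_h$. For general $a$, the function $\Delta_ag$ is a sum of $n$ translates of $\Delta_{a/n}g$, and we take $n$ large.
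\end{proof}

Finally we quote the structure theorem for invertible measures. For a unit vector $u$, let $\eta_u$ be the image of $t^{-1}\re^{-|t|}\,\di t$ under the map $\R\setminus\{0\}\ni t\mapsto tu$. This is a quasi-L\'evy type measure with $\eta_{-u}=-\eta_u$. Its total variation is infinite and integrates $1\wedge|x|$.

\begin{thm}[Taylor \cite{Ta} for $d=1$; Berger and Lindner {\cite[Thm.~2.4]{BL25}}]\label{thm-Taylor}
A function $f\colon\R^d\to\C$ is the Fourier transform of an invertible $\rho\in M$ if and only if
\[
f(z)=c\,\exp\Big(\ri\la\gamma,z\ra+\int(e_z-1)\,\di\Big(\nu_0+\sum_{j=1}^km_j\eta_{u_j}\Big)\Big)
\]
with $c\in\C\setminus\{0\}$, $\gamma\in\R^d$, $\nu_0\in M$, $k\ge0$, integers $m_j$ and unit vectors $u_j$. If $\rho$ is real, then $\nu_0$ can be chosen real.
\end{thm}

\section{Distributions with an atom}\label{S3}

Positivity plays no part in the main step, and signed measures will be needed in Example~\ref{ex-jumps}, so we begin with these. The idea of using \eqref{eq-diff} to exclude zeroes at infinity is due to Khartov \cite{Kh22,KhNec}, who applied it to the values of the characteristic function. Here we read \eqref{eq-diff} as an identity between measures, which can be tested against every complex homomorphism of $M$.

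\begin{prop}\label{prop-signed}
Let $\tau$ be a finite signed measure on $\R^d$ with $\tau(\R^d)=1$. Then $\tau$ is invertible if and only if $\tau$ has an atom and $\wh\tau=\re^\Psi$ for a quasi-exponent $\Psi$.
\end{prop}

\begin{proof}
Suppose that $\tau(\{x_0\})\ne0$ and that $\wh\tau=\re^\Psi$ for a quasi-exponent $\Psi$. By \eqref{eq-diff}, for each $a\in\R^d$ there is $\omega_a\in M$ with $\Psi(z+2a)-2\Psi(z+a)+\Psi(z)=\wh{\omega_a}(z)$. Comparing Fourier transforms, we find
\begin{equation}\label{eq-key}
(e_a\tau)*(e_a\tau)=\tau*(e_{2a}\tau)*\exp(-\omega_a).
\end{equation}
Assume that $\ph(\tau)=0$ for some complex homomorphism $\ph$ of $M$. Then \eqref{eq-key} gives $\ph(e_a\tau)^2=0$, so $\ph(e_a\tau)=0$ for every $a$. For $T>0$ consider
\[
\tau_T=\frac1{(2T)^d}\int_{[-T,T]^d}\re^{-\ri\la a,x_0\ra}\,(e_a\tau)\,\di a .
\]
This is the integral of a norm-continuous $M$-valued function, and therefore $\ph(\tau_T)=0$. On the other hand $\tau_T=k_T(\cdot-x_0)\,\tau$, where
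\[
k_T(x)=\prod_{j=1}^d\frac{\sin Tx_j}{Tx_j}.
\]
As $T\to\infty$, the functions $k_T$ converge boundedly to $\one_{\{0\}}$, so $\tau_T\to\tau(\{x_0\})\delta_{x_0}$ in norm. Hence $\ph(\delta_{x_0})=0$, which is impossible since $\delta_{x_0}*\delta_{-x_0}=\delta_0$. Thus $\tau$ is invertible.

Conversely, let $\tau$ be invertible. The map $\rho\mapsto\rho_\dis$ is a unital algebra homomorphism of $M$, so $\tau_\dis$ is invertible and in particular non-zero. Further, $\wh\tau$ has no zeroes, and its distinguished logarithm $\Psi$ satisfies $\Psi(-z)=\overline{\Psi(z)}$ because $\tau$ is real. By Lemma~\ref{lem-first}, $\Delta_b\Psi\in B$ and hence $\Delta_a\Delta_b\Psi\in B$ for all $a,b$. By Lemma~\ref{lem-second}, $\Psi$ is a quasi-exponent.
\end{proof}

For probability distributions we obtain our first main result.

\begin{thm}\label{thm-atom}
For a distribution $\mu$ on $\R^d$ the following are equivalent:
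\begin{enumerate}
\item[(i)] $\mu$ is quasi-infinitely divisible and has an atom.
\item[(ii)] There is a finite signed measure $\rho$ with $\mu*\rho=\delta_0$.
\item[(iii)] $\mu$ is quasi-infinitely divisible with $A=0$ and $\nu=\nu_0+\sum_{j=1}^km_j\eta_{u_j}$, where $\nu_0$ is a finite signed measure, $k\ge0$, the $m_j$ are integers and the $u_j$ are unit vectors.
\item[(iv)] There is $\varepsilon>0$ such that every distribution $\mu'$ with $\|\mu'-\mu\|<\varepsilon$ is quasi-infinitely divisible.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop-signed}, and (ii) and (iii) by Theorem~\ref{thm-Taylor}. Since the invertible elements of $M$ form an open set, (ii) implies (iv).

Assume (iv). Then $\mu$ itself is quasi-infinitely divisible. Suppose that it has no atom, and let $x\ne0$ and $t\in(0,1)$. The distribution $(1-t)\mu+\frac t2(\delta_0+\delta_x)$ has an atom, but it is not invertible, because the Fourier transform of its discrete part has zeroes. Hence it is not quasi-infinitely divisible. For small $t$ this contradicts (iv), so (i) holds.
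\end{proof}

An infinitely divisible law has an atom if and only if $A=0$ and $\nu$ is finite. The corresponding question for quasi-infinitely divisible laws was left open in \cite[Sect.~7]{LPS}. Berger \cite{Be} found one with an atom and infinite $|\nu|$, and Berger and Kutlu \cite{BK} determined the form of $\nu$ when there is an atom and no continuous singular part. The equivalence of (i) and (iii) is the complete answer. On the line it reads as follows.

\begin{cor}
A quasi-infinitely divisible distribution on $\R$ has an atom if and only if its Gaussian variance is zero and $\nu(\di x)-m\,x^{-1}\re^{-|x|}\,\di x$ has finite total variation for some integer $m$.
\end{cor}

The results of \cite[Sect.~8]{LPS} on factors and on convergence also extend from the integers to all distributions with an atom.

\begin{cor}\label{cor-factors}
Let $\mu$ be a quasi-infinitely divisible distribution on $\R^d$ with an atom and with quasi-L\'evy measure $\nu$.\\
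{\rm(a)} If $\mu=\mu_1*\mu_2$ with distributions $\mu_1,\mu_2$, then both factors are quasi-infinitely divisible.\\
{\rm(b)} If $\mu_n$ are distributions with $\|\mu_n-\mu\|\to0$, then $\mu_n$ is quasi-infinitely divisible for large $n$, and its quasi-L\'evy measure $\nu_n$ satisfies $\|\nu_n-\nu\|\to0$.
\end{cor}

\begin{proof}
Part (a) holds because factors of an invertible element are invertible. In (b) we have $\mu_n*\mu^{-1}\to\delta_0$ in norm. For large $n$ the logarithmic series gives $\mu_n=\mu*\exp(\omega_n)$, where $\omega_n$ is real, $\omega_n(\R^d)=0$ and $\|\omega_n\|\to0$. Thus $\nu_n=\nu+\omega_n$ on $\R^d\setminus\{0\}$.
\end{proof}

To compare Theorem~\ref{thm-atom} with the earlier criteria we recall a test for invertibility which goes back in essence to Wiener and Pitt \cite{WP}. For $\tau\in M$ put
\[
r(\tau)=\inf_{n\ge1}\big\|\big((\tau_\cs)^{*n}\big)_\cs\big\|^{1/n}\le\|\tau_\cs\|.
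\]

\begin{lem}\label{lem-WP}
If $\wh\tau$ has no zeroes and $\inf_z|\wh{\tau_\dis}(z)|>r(\tau)$, then $\tau$ is invertible. When $r(\tau)=0$, these two conditions are also necessary.
\end{lem}

\begin{proof}
Let $\ph$ be a complex homomorphism of $M$. If $\ph$ does not vanish identically on the ideal $L^1(\R^d)$, then $\ph(\tau)=\wh\tau(z)\ne0$ for some $z$. Otherwise $\ph(\tau_\ac)=0$ and $|\ph(\tau_\cs)|\le r(\tau)$. By Kronecker's theorem, the character $x\mapsto\ph(\delta_x)$ can be approximated on any finite set by characters $e_z$. So $\ph(\tau_\dis)$ lies in the closure of the range of $\wh{\tau_\dis}$, and again $\ph(\tau)\ne0$. The necessity follows because $\tau_\dis$ is invertible whenever $\tau$ is.
\end{proof}

Theorem~\ref{thm-atom} and Lemma~\ref{lem-WP} contain, in every dimension, the criteria of type \eqref{eq-inf} listed in the introduction. For the one in \cite{KhDom} use $r(\mu)\le\|\mu_\cs\|$; in the others $\mu_\cs=0$.

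\section{Examples}\label{S4}

We first show that invertibility cannot be replaced by \eqref{eq-inf}. The reason is the Wiener--Pitt phenomenon \cite{WP}: the spectrum of a measure can be much larger than the closure of the range of its Fourier transform.

We use \v{S}re\u{\i}der's description of the complex homomorphisms of $M$; see \cite{Sr} or \cite[Ch.~5]{GM}. A \emph{generalised character} is a family of functions $\chi_\rho\in L^\infty(\rho)$, indexed by the finite positive measures and not all zero, such that $|\chi_\rho|\le1$, such that $\chi_{\rho'}=\chi_\rho$ holds $\rho'$-a.e.\ whenever $\rho'\ll\rho$, and such that $\chi_{\rho*\rho'}(x+y)=\chi_\rho(x)\chi_{\rho'}(y)$ holds $\rho\otimes\rho'$-a.e.\ for all $\rho,\rho'$. The complex homomorphisms of $M$ are exactly the maps $\rho\mapsto\int\chi_{|\rho|}\,\di\rho$. The computation of the spectrum in the next proof is a standard application of this fact.

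\begin{lem}\label{lem-disc}
Let $\sigma$ be a distribution on $\R^d$. Suppose that there are $z_n\in\R^d$ and $c\in(0,1)$ with $\wh\sigma(z+z_n)\to c\,\wh\sigma(z)$ for all $z$. Then, for $p\in(0,1)$, the distribution $p\delta_0+(1-p)\sigma$ is quasi-infinitely divisible if and only if $p>1/2$.
\end{lem}

\begin{proof}
The homomorphisms $\rho\mapsto\wh\rho(z_n)$ have a cluster point $\ph$ in the compact Gelfand space of $M$. Let $\chi$ be its generalised character. For all $z$ we have $\int e_z\chi_\sigma\,\di\sigma=\ph(e_z\sigma)=c\,\wh\sigma(z)$, so $\chi_\sigma=c$ almost everywhere. For $\Re w>0$ the family $|\chi|^w$, with $0^w=0$, is again a generalised character, and the associated homomorphism takes the value $c^w$ at $\sigma$. These values fill the punctured open unit disc. The spectrum of $\sigma$ is therefore the closed unit disc. By Theorem~\ref{thm-atom}, the mixture is quasi-infinitely divisible if and only if $-p/(1-p)$ lies outside this disc.
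\end{proof}

\begin{ex}\label{ex-Cantor}
Let $\sigma$ be the law of the difference of two independent random variables with the Cantor distribution. It is continuous, and $\wh\sigma(z)=\prod_{k\ge1}\cos^2(3^{-k}z)$. We have $0<\wh\sigma(\pi)<1$ and
\[
\wh\sigma(z+3^n\pi)=\wh\sigma(\pi+3^{-n}z)\prod_{k=1}^n\cos^2(3^{-k}z)\longrightarrow\wh\sigma(\pi)\,\wh\sigma(z).
\]
Hence $\mu=p\delta_0+(1-p)\sigma$ is not quasi-infinitely divisible for $0<p\le1/2$, although $\wh\mu\ge p$ and $\wh{\mu_\dis}=p$ everywhere. So the necessary conditions of \cite{KhNec} are not sufficient. Moreover, in Cuppens' theorem that an atom of mass greater than $1/2$ forces quasi-infinite divisibility \cite[Thm.~4.3.7]{Cu}, the bound cannot be improved even under \eqref{eq-inf}.
\end{ex}

A distribution on $\Z^d$ is quasi-infinitely divisible as soon as its one-dimensional projections are \cite{BL22}; see \cite{AK2} for general discrete laws. One atom is not enough for such a Cram\'er--Wold device.

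\begin{ex}
We construct a Riesz product on $\R^2$. Let $N_k=2^{3^k}$, $n_k=(N_k^2,N_k)$ and $r_k=1+\sum_{j<k}N_j^2$. Then $r_k<N_k$ and $2r_k<N_k^2$. Let $\sigma_0$ be the distribution with characteristic function $(1-|z_1|)^+(1-|z_2|)^+$, and put $\sigma_k=(1+\cos\la n_k,\cdot\ra)\,\sigma_{k-1}$. Then
\[
\wh{\sigma_k}(z)=\wh{\sigma_{k-1}}(z)+\tfrac12\wh{\sigma_{k-1}}(z-n_k)+\tfrac12\wh{\sigma_{k-1}}(z+n_k).
\]
By induction the three terms are supported in the disjoint squares $Q_k=[-r_k,r_k]^2$, $Q_k+n_k$ and $Q_k-n_k$, all of which lie in $Q_{k+1}$. So the $\sigma_k$ are distributions, and the sequence $(\wh{\sigma_k})$ is eventually constant on every bounded set. Its limit is the characteristic function $\wh\sigma\ge0$ of a distribution $\sigma$. For fixed $z$ and large $k$ we have $\wh\sigma(z+n_k)=\frac12\wh\sigma(z)$. By Lemma~\ref{lem-disc}, $\mu=\frac12(\delta_0+\sigma)$ is not quasi-infinitely divisible.

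On $Q_k\pm n_k$ the ratio $z_2/z_1$ is positive, and it tends to zero uniformly as $k\to\infty$. A line through the origin therefore meets only finitely many of these squares. So for $u\ne0$ the function $t\mapsto\wh\sigma(tu)$ has compact support, and the image of $\sigma$ under $\la u,\cdot\ra$ is absolutely continuous. The image of $\mu$ has characteristic function at least $1/2$, and by Lemma~\ref{lem-WP} it is invertible. Thus every one-dimensional projection of $\mu$ is quasi-infinitely divisible.
\end{ex}

Proposition~\ref{prop-signed} also decides the question for continuous distributions in which an atom appears after dividing by an infinitely divisible law.

\begin{ex}\label{ex-jumps}
Let $\mu$ be a distribution on $\R$ whose density $f$ has bounded variation and at least one jump. Let $Df$ be the distributional derivative of $f$ and $\tau=\mu+Df$. Then $\tau$ is a finite signed measure with an atom, and $\wh\mu(z)=\wh\tau(z)/(1-\ri z)$. Since the exponential distribution is infinitely divisible, Proposition~\ref{prop-signed} shows that $\mu$ is quasi-infinitely divisible if and only if $\mu+Df$ is invertible.

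Suppose in addition that $Df$ has no continuous singular part, and let $f$ jump by $J_k$ at the points $x_k$. By Lemma~\ref{lem-WP}, $\mu$ is quasi-infinitely divisible if and only if
\[
\wh\mu\text{ has no zeroes}\quad\text{and}\quad\inf_{z\in\R}\Big|\sum_kJ_k\re^{\ri zx_k}\Big|>0 .
\]
If $f$ is a step function, then $\sum_kJ_k=0$. So such a distribution is never quasi-infinitely divisible, whether or not $\wh\mu$ has zeroes.
\end{ex}

\section{Moments}\label{S5}

Let $h_0\ge0$ be a locally bounded Borel function with $h_0(x+y)\le Ch_0(x)h_0(y)$. Then $1+Ch_0$ is a weight that is integrated by the same finite measures, so it suffices to consider weights. A weight $h$ satisfies the \emph{GRS-condition} if $h(nx)^{1/n}\to1$ as $n\to\infty$ for every $x$.

Under this condition, a quasi-infinitely divisible distribution on $\Z$ has a finite $h$-moment if and only if $|\nu|$ does \cite[Thm.~8.10]{LPS}. Berger and Kutlu \cite[Thm.~2.5]{BK} extended this to distributions on $\R$ with an atom and without continuous singular part. Whether it holds for all quasi-infinitely divisible distributions was asked at the end of \cite[Sect.~6]{LPS}. We first show that one atom is enough.

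\begin{thm}\label{thm-moments}
Let $\mu$ be a quasi-infinitely divisible distribution on $\R^d$ with an atom and with quasi-L\'evy measure $\nu$, and let $h$ be a weight satisfying the GRS-condition. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\int h\,\di\mu<\infty$.
\item[(ii)] $\int_{|x|>1}h\,\di\nu^+<\infty$.
\item[(iii)] $\int_{|x|>1}h\,\di|\nu|<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). To deduce (i) from (ii) we argue as in \cite[Thm.~6.2]{LPS}. We have $\mu*\mu_1=\mu_2$, where $\mu_1$ and $\mu_2$ are infinitely divisible with L\'evy measures $\nu^-$ and $\nu^+$. By (ii) and \cite[Thm.~25.3]{Sa}, $\int h\,\di\mu_2<\infty$. Hence $\int h(x+y)\,\mu(\di x)<\infty$ for some $y$, and $h(x)\le h(x+y)h(-y)$ gives (i).

Now assume (i). We claim that $\mu$ is invertible in $M_h$. Put $H(r)=\sup_{|x|\le r}h(x)$. Every $x$ is the sum of a point of $[0,1)^d$ and of integer multiples of the $d$ coordinate vectors, so the GRS-condition gives $\log H(r)=o(r)$ as $r\to\infty$. Let $\ph$ be a complex homomorphism of $M_h$. If $\rho$ is supported in $\{|x|\le r\}$, then
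\[
|\ph(\rho)|^n\le\|\rho^{*n}\|_h\le H(nr)\,\|\rho\|^n,\qquad n\in\N,
\]
whence $|\ph(\rho)|\le\|\rho\|$. The compactly supported measures are dense in both $M_h$ and $M$, so $\ph$ extends to a complex homomorphism of $M$. By Theorem~\ref{thm-atom}, $\ph(\mu)\ne0$, which proves the claim.

Let $\Psi$ be the distinguished logarithm of $\wh\mu$. Lemma~\ref{lem-first} now gives $\Delta_a\Delta_b\Psi\in B_h$ for all $a,b$. Then (iii) follows from Lemma~\ref{lem-second} and the uniqueness of the triplet.
\end{proof}

The theorem holds for no other weights. Indeed, if the GRS-condition fails, then by Fekete's lemma there are $x\ne0$ and $\theta>1$ with $h(nx)\ge\theta^n$ for all $n$. The distribution $(\theta\delta_0+\delta_x)/(\theta+1)$ has quasi-L\'evy measure $\sum_{n\ge1}(-1)^{n+1}n^{-1}\theta^{-n}\delta_{nx}$, so it satisfies (i) but not (ii).

Without an atom the answer to the question in \cite{LPS} is negative, for every unbounded weight.

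\begin{thm}\label{thm-nomoments}
Let $h$ be an unbounded weight on $\R$. Then there is a quasi-infinitely divisible distribution $\mu$ with $\int\re^{x^2/5}\mu(\di x)<\infty$, and hence with $\int h\,\di\mu<\infty$, whose quasi-L\'evy measure satisfies
\[
\int_{|x|>1}h\,\di\nu^+=\int_{|x|>1}h\,\di\nu^-=\infty .
\]
\end{thm}

\begin{proof}
Let $f_t$ be the density of the normal distribution $N(0,t)$ and let $K=\sup_{|x|\le1}h(x)$. Choose points $x_n$, $n\ge1$, with $h(x_n)\ge2^n$ such that the intervals $I_n=[x_n,x_n+1]$ are disjoint. Then $h\ge2^n/K$ on $I_n$. Next choose $\lambda_n\in2\pi\N$ so large that $|f_1'(x-y)|\le\lambda_nf_2(x)$ for all $x\in\R$ and $y\in I_n$, and put
\[
\theta_n(\di y)=\cos(\lambda_n(y-x_n))\,\one_{I_n}(y)\,\di y .
\]
Then $\theta_n(\R)=0$ and $\|\theta_n\|=2/\pi$. Integration by parts shows that $N(0,1)*\theta_n$ has the density
\[
\frac1{\lambda_n}\int_{I_n}f_1'(x-y)\sin(\lambda_n(y-x_n))\,\di y,
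\]
which is at most $f_2(x)$ in absolute value. Define
\[
\tau=\frac14\Big(N(0,1)+\sum_{n=1}^\infty2^{-n}\theta_n\Big),\qquad\mu=\frac45\,N(0,1)*(\delta_0+\tau).
\]
Then $\mu(\R)=1$, and the density of $\frac54\mu$ lies between $f_1$ and $f_1+\frac12f_2$. So $\mu$ is a distribution which integrates $\re^{x^2/5}$. It also integrates $h$, since $h(x)\le K^{|x|+1}$.

As $\|\tau\|\le1/2$, the series $\nu=\sum_{k\ge1}(-1)^{k+1}k^{-1}\tau^{*k}$ defines an absolutely continuous finite signed measure with $\exp(\nu)=\delta_0+\tau$. Hence
\[
\wh\mu(z)=\exp\Big(-\frac{z^2}2+\int(\re^{\ri zx}-1)\,\nu(\di x)\Big),
\]
and $\mu$ is quasi-infinitely divisible with quasi-L\'evy measure $\nu$. If $\nu$ belonged to $M_h$, then so would $\tau=\exp(\nu)-\delta_0$, and so would $\sum_n2^{-n}\theta_n$. But the terms of this sum have disjoint supports and $\|2^{-n}\theta_n\|_h\ge2/(\pi K)$. Therefore $\int_{|x|>1}h\,\di|\nu|=\infty$.

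By \cite[Thm.~6.2(a)]{LPS}, $\int_{|x|>1}h\,\di\nu^+$ is finite if and only if both $\int h\,\di\mu$ and $\int_{|x|>1}h\,\di\nu^-$ are. Since $\int h\,\di\mu<\infty$, the two integrals in the statement are both infinite.
\end{proof}

\section{Arbitrary distributions}\label{S6}

A continuous distribution is never invertible. However, the identity \eqref{eq-key} holds for every quasi-infinitely divisible law: it says that two convolution products differ by an invertible factor. Our second main result is that, up to a growth condition, this property is also sufficient.

\begin{thm}\label{thm-general}
A distribution $\mu$ on $\R^d$ is quasi-infinitely divisible if and only if the following two conditions hold:
\begin{enumerate}
\item[(A)] For every $a\in\R^d$ there is an invertible $\rho\in M$ with
\[
(e_a\mu)*(e_{-a}\mu)=\mu*\mu*\rho .
\]
\item[(B)] The distinguished logarithm $\Psi$ of $\wh\mu$ satisfies $\Im\Psi(z)=o(|z|^3)$ as $|z|\to\infty$.
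\end{enumerate}
For symmetric $\mu$, condition {\rm(A)} alone is necessary and sufficient.
\end{thm}

Comparing total masses in (A) gives $|\wh\mu(a)|^2=\rho(\R^d)\ne0$. So $\wh\mu$ has no zeroes under (A), and (B) makes sense. Condition (A) then says that $\wh\mu(z+a)\wh\mu(z-a)/\wh\mu(z)^2$ and its reciprocal belong to $B$. No bound on $\rho$ is required, nor any regularity in $a$, nor that $\rho$ have a logarithm in $M$.

\begin{proof}
Whenever $\wh\mu$ has no zeroes, put $D_a(z)=\Psi(z+a)+\Psi(z-a)-2\Psi(z)$. If $\mu$ is quasi-infinitely divisible, then $D_a=\wh\omega$ for some $\omega\in M$ by \eqref{eq-diff}, and (A) holds with $\rho=\exp(\omega)$. Further, $\Psi(z)=O(|z|^2)$ as $|z|\to\infty$ by \eqref{eq-LK}, which gives (B).

Conversely, assume (A) and (B). Let $L$ be the set of continuous functions $g$ such that $\re^g$ is the Fourier transform of an invertible measure. This is a translation invariant additive group containing $B$. By (A) it contains every $D_a$. With $s=(a+b)/2$ and $t=(a-b)/2$ we have
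\[
\Delta_a\Delta_b\Psi(z)=D_s(z+s)-D_t(z+s),
\]
so $\Delta_a\Delta_b\Psi\in L$ for all $a,b$. By Lemma~\ref{lem-second} it is enough to show that these functions lie in $B$.

Fix a set $S$ containing exactly one vector from each pair of opposite unit vectors. Two continuous logarithms of the same function differ by a constant. So by Theorem~\ref{thm-Taylor} every $g\in L$ has the form
\begin{equation}\label{eq-L}
g(z)=\ri\la\gamma,z\ra+\wh\omega(z)+\sum_{u\in S}m_u\int(e_z-1)\,\di\eta_u
\end{equation}
with $\gamma\in\R^d$, $\omega\in M$ and integers $m_u$, only finitely many of which are non-zero. We shall show that the $m_u$ and $\gamma$ vanish for $g=\Delta_a\Delta_b\Psi$.

The integers $m_u$ are determined by $g$. Indeed, if the right-hand side of \eqref{eq-L} is identically zero, then taking second differences shows that $\sum_um_u\eta_u=-\omega$ on $\R^d\setminus\{0\}$. The $\eta_u$, $u\in S$, are carried by disjoint sets and have infinite total variation, so all $m_u$ are zero. Thus each $m_u$ is a group homomorphism $L\to\Z$ which vanishes on $B$. By Lemma~\ref{lem-first}, a translate of $g\in L$ differs from $g$ by an element of $B$, so $m_u$ is translation invariant. Now $\Delta_a\Delta_b\Psi$ is a sum of $n$ translates of $\Delta_{a/n}\Delta_b\Psi$, and therefore
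\[
m_u(\Delta_a\Delta_b\Psi)=n\,m_u(\Delta_{a/n}\Delta_b\Psi),\qquad n\in\N .
\]
An integer divisible by every $n$ is zero.

Consequently, for fixed $a$ and $b$, we have $\Delta_a\Delta_b\Psi(z)=\ri\la\gamma,z\ra+\wh\omega(z)$ with $\gamma\in\R^d$ and $\omega\in M$. Since $\wh\omega$ is bounded, for each $v\in\R^d$ and $n\to\infty$ we get
\begin{align*}
\Delta_{na}\Delta_{nb}\Psi(nv)&=\sum_{j,k=0}^{n-1}\Delta_a\Delta_b\Psi(nv+ja+kb)\\
&=\ri n^3\Big\la\gamma,\,v+\frac{a+b}2\Big\ra+O(n^2).
\end{align*}
The left-hand side is a signed sum of four values of $\Psi$ at points of norm $O(n)$. By (B) its imaginary part is $o(n^3)$. Hence $\la\gamma,v+(a+b)/2\ra=0$ for every $v$, that is, $\gamma=0$. So $\Delta_a\Delta_b\Psi\in B$, as required.

Finally, if $\mu$ is symmetric and satisfies (A), then $\wh\mu$ is real and zero-free, hence positive, and (B) holds trivially.
\end{proof}

Condition (B) cannot be omitted, and $o(|z|^3)$ cannot be replaced by $O(|z|^3)$. As in \cite[Ex.~3.12]{LPS}, we obtain positivity from a large Cauchy component.

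\begin{ex}
Let $k$ be the Schwartz function on $\R$ with Fourier transform $\exp(\ri z^3-z^2)$. It is real and has integral $1$. Let $c_\lambda(x)=\lambda/(\pi(\lambda^2+x^2))$ for $\lambda>0$. With $u=x-y$ we have
\[
\left|\frac{c_\lambda(x-y)}{c_\lambda(x)}-1\right|=\frac{|2uy+y^2|}{\lambda^2+u^2}\le\frac{|y|}\lambda+\frac{y^2}{\lambda^2}.
\]
Integrating against $|k(y)|\,\di y$ shows that $c_\lambda*k\ge c_\lambda/2$ for large $\lambda$. Then $c_\lambda*k$ is the density of a distribution $\mu$ with
\[
\wh\mu(z)=\exp(\ri z^3-z^2-\lambda|z|).
\]
The factor $\exp(-z^2-\lambda|z|)$ is infinitely divisible, and the cubic term contributes only the invertible factor $\delta_{6a^2}$ to $\rho$ in (A). So (A) holds and $\Im\Psi(z)=z^3$. Since (B) fails, $\mu$ is not quasi-infinitely divisible.

The convolution of $\mu$ with its reflection is infinitely divisible. Thus the atom in Corollary~\ref{cor-factors}(a) cannot be dispensed with. The question from \cite[Sect.~8]{LPS} on factors of general quasi-infinitely divisible distributions was settled earlier by Khartov \cite{KhDec}.
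\end{ex}

\end{document}
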